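\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iv}[1]{[\![#1]\!]}

\title{Covers of the integers, unit fractions and prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite system of residue classes $a_s\ (\mathrm{mod}\ n_s)$ is an $m$-cover if every integer lies in at least $m$ of the classes. Z.-W. Sun proved that, when $m$ is a prime power, some nonempty subsum of $\sum_s1/n_s$ is a multiple of $m$, and he conjectured this for all $m$. We show that it fails for every $m$ which is not a prime power. In fact, for all $m$ and $y$ there is an $m$-cover each of whose positive integral subsums has at most one prime factor up to $y$. It follows that Sun's conjectured zero-sum theorem for covers holds for a finite abelian group exactly when it is a $p$-group. We also determine all arithmetic progressions that contain a subsum of every $m$-cover, and we construct $m$-covers in which no two disjoint nonempty subsystems have integral reciprocal sums.
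\end{abstract}

\maketitle

\section{Introduction}

We write $a(n)$ for the residue class $a+n\Z$, and $[a,b]$ for the set of integers from $a$ to $b$. Consider a finite system
\begin{equation}\label{A}
A=\{a_s(n_s)\}_{s=1}^k
\end{equation}
of residue classes, with repetitions allowed. Its \emph{covering function} $w_A(x)$ counts the indices $s$ with $x\in a_s(n_s)$. The system is an \emph{$m$-cover} if $w_A(x)\ge m$ for all $x\in\Z$. A class of an $m$-cover is \emph{irredundant} if deleting it destroys this property, and the $m$-cover is \emph{minimal} if all its classes are irredundant. The subject goes back to Erd\H os \cite{E}. We study the set
\[
T(A)=\Z\cap\Big\{\sum_{s\in I}\frac1{n_s}:\ \emptyset\ne I\subseteq[1,k]\Big\}.
\]
For instance, $m$ copies of $0(1)$ form the \emph{trivial} $m$-cover, for which $T(A)=[1,m]$.

Zhang \cite{Z} discovered that $T(A)\neq\emptyset$ for every $1$-cover. For $m$-covers, Sun \cite{S95,S96} proved that $|T(A)|\ge m$, and Pan and Sun \cite{PS} proved that at least $2^m$ subsets of $[1,k]$ give an integral sum. The question of \emph{which} integers must lie in $T(A)$ led Sun to zero-sum theory. The Davenport constant $D(G)$ of a finite abelian group $G$ is the least $k$ such that any $k$ elements of $G$ have a nonempty subsequence with sum zero. Olson \cite{O} determined it for $p$-groups. Counting $1$ as a prime power, we can state two results of Sun \cite[Corollaries 2.1 and 2.2]{S09} as follows.

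\smallskip
(a) If $m$ is a prime power and \eqref{A} is an $m$-cover, then $T(A)$ contains a multiple of $m$.

(b) If $G$ is a finite abelian $p$-group and \eqref{A} is a $D(G)$-cover, then for any $c_1,\dots,c_k\in G$ there is a nonempty $I\subseteq[1,k]$ with
\begin{equation}\label{zs}
\sum_{s\in I}\frac1{n_s}\in\Z\qquad\text{and}\qquad\sum_{s\in I}c_s=0.
\end{equation}

\smallskip\noindent
For trivial covers these statements hold for every $m$ and every $G$. Sun conjectured that (a) holds for all $m$ \cite[Remark 2.2]{S09}, and that (b) holds for all finite abelian groups \cite[Remark 2.1(a)]{S09}. His statements allow arbitrary integer numerators, so it is enough to refute them for unit fractions.

Our main theorem shows that both conjectures fail in every case not settled by (a) and (b), however large the multiplicity of the cover.

\begin{theorem}\label{T1}
For any integers $m\ge1$ and $y\ge2$ there is an $m$-cover $A$, whose moduli are squarefree and have no prime factor $\le y$, with the following property. Each $t\in T(A)$ satisfies $t\equiv1\pmod p$ for all primes $p\le y$, with at most one exception.
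\end{theorem}

Thus a single $m$-cover has no element of $T(A)$ divisible by any of the numbers $6,10,12,14,15,\dots$ up to $y$ that are not prime powers. Taking $y=m$ disproves the first conjecture. The second is disproved by the next result.

\begin{corollary}\label{C1}
Let $G$ be a finite abelian group whose order is not a prime power. For every $m\ge1$ there are an $m$-cover \eqref{A} and elements $c_1,\dots,c_k\in G$ such that no nonempty $I\subseteq[1,k]$ satisfies \eqref{zs}.
\end{corollary}

\begin{proof}
Let $p<q$ be primes dividing $|G|$, and let $g\in G$ have order $pq$. Take $A$ from Theorem \ref{T1} with $y=q$. Choose integers $n_s^*$ with $n_sn_s^*\equiv1\pmod{pq}$, and put $c_s=n_s^*g$. Suppose that $I\ne\emptyset$ and that $t=\sum_{s\in I}1/n_s$ is an integer. Then $\sum_{s\in I}n_s^*\equiv t\pmod{pq}$, so $\sum_{s\in I}c_s=tg$. This is nonzero because $pq\nmid t$.
\end{proof}

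So the least multiplicity which guarantees a nonempty solution of \eqref{zs} is now known for every finite abelian group. It is $D(G)$ for a $p$-group, by (b) and the trivial covers, and it is infinite otherwise. We can also say exactly which arithmetic progressions are forced to meet $T(A)$.

\begin{theorem}\label{T2}
Let $a,m,n$ be positive integers. The progression $\{a,a+n,a+2n,\dots\}$ meets $T(A)$ for every $m$-cover $A$ if and only if $n$ is a prime power, $n\mid a$ and $a\le m$.
\end{theorem}

The sufficiency here is a small extension of (a), obtained by Sun's method. The necessity is new.

Statements (a) and (b) would follow in general from the pigeonhole principle and the definition of $D(G)$ if every $m$-cover had a chain $\emptyset\ne I_1\subsetneq\dots\subsetneq I_m\subseteq[1,k]$ with all the sums $\sum_{s\in I_j}1/n_s$ integral. To our recollection Sun conjectured the existence of such a chain in \cite{S99}, although we have not checked the wording there. In fact even a chain of length two need not exist.

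\begin{theorem}\label{T3}
For any positive integers $a$ and $m$ there is an $m$-cover $A$ with $T(A)=[a,a+m-1]$. If $a\ge m$, then any two nonempty subsets of $[1,k]$ with integral reciprocal sums intersect.
\end{theorem}

In particular the bound $|T(A)|\ge m$ is attained by every block of $m$ consecutive positive integers. A small example without a chain is
\[
B=\{1(2),\ 1(3),\ 2(3),\ 1(5),\ 2(5),\ 3(5),\ 4(5),\ 0(6),\ 0(10),\ 15(30)\},
\]
whose covering function takes only the values $2$ and $3$. The numbers $30/n_s$ are $15,10,10,6,6,6,6,5,3,1$, with total $68$. Two disjoint subsystems with positive integral sums would have to omit exactly $5$ and $3$, and split the other numbers into two parts of sum $30$. By parity $15$ and $1$ would lie in the same part, but $14$ is not a sum of $10$'s and $6$'s.

Finally we turn to fractional parts. Let \eqref{A} be an $m$-cover with $a_k(n_k)$ irredundant. Sun \cite[Theorem 1]{S07} showed that if $n_k$ is a period of $w_A$, then for each $r\in[0,n_k-1]$ at least $m$ different numbers $\sum_{s\in I}1/n_s$ with $I\subseteq[1,k-1]$ have fractional part $r/n_k$. For $r=0$ no periodicity is needed, since the first $k-1$ classes form an $(m-1)$-cover. Without periodicity, all the other cases can fail at once.

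\begin{theorem}\label{T4}
For any integers $m\ge1$ and $n\ge2$ there is a minimal $m$-cover \eqref{A} with $n_k=n$ such that no sum $\sum_{s\in I}1/n_s$ with $I\subseteq[1,k-1]$ has fractional part $r/n$ with $r\in[1,n-1]$.
\end{theorem}

Hence the shift $\alpha$ in the progression $\{(\alpha+r)/n_k\}_r$ of fractional parts found in \cite{S99} cannot always be taken to be $0$, even if we allow $k\in I$.

Sun's proofs of (a) and (b) compare the multiplicity of a cover with the degree of a polynomial. We go in the opposite direction. From any integer polynomial of degree $d$ in $l$ variables that vanishes at the origin, we build a $\lceil l/d\rceil$-cover whose integral subsums reproduce its values modulo a given integer. We apply this to the polynomials of Barrington, Beigel and Rudich \cite{BBR}, which represent the Boolean function OR with degree $O(\sqrt l\,)$ modulo a number that is not a prime power. Two devices in the construction have antecedents. Covers built from subsets of a set of primes occur in \cite[Example 1.1]{PS}. Ding and Y.-C. Sun \cite{DS} used Dirichlet's theorem to complete a sum of prime reciprocals to an integer by unit fractions.

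We do not settle Conjecture 2.1 of \cite{S09}, an analogue of the Erd\H os--Ginzburg--Ziv theorem in which $w_A$ is constant or takes two consecutive values. The covering functions in Theorem \ref{T1} vary widely.

Section 2 contains the construction and two known lemmas. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorems \ref{T3} and \ref{T4} in Section 4.

\section{Several Lemmas}

We let $\iv{P}$ be $1$ if the statement $P$ holds and $0$ if it does not. We use the following fact repeatedly: if a sum of rationals with pairwise coprime denominators is an integer, then each term is an integer.

\begin{lemma}\label{L1}
Let $V$ be a nonempty finite set. Let $E_1,\dots,E_h$ be nonempty subsets of $V$, not necessarily distinct, whose union is $V$, and suppose that $V$ is not the union of fewer than $m$ of them. Let $p_1,\dots,p_h$ be distinct primes. Choose $u_{iv}\in[1,p_i-1]$ for $v\in E_i$, and put $u_{iv}=0$ for $v\in V\setminus E_i$. For $v\in V$ and $Y\subseteq V$ define
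\[
\theta_v=\sum_{i=1}^h\frac{u_{iv}}{p_i},\qquad U_i(Y)=\sum_{v\in Y}u_{iv}
\]
and
\begin{equation}\label{sig}
\sigma(Y)=\sum_{v\in Y}\lceil\theta_v\rceil-\sum_{i=1}^h\Big\lfloor\frac{U_i(Y)}{p_i}\Big\rfloor .
\end{equation}
Then there is an $m$-cover $A$, whose moduli are squarefree and have no prime factor less than $\min_ip_i$, such that
\[
T(A)=\{\sigma(Y):\ \emptyset\ne Y\subseteq V\}.
\]
\end{lemma}

\begin{proof}
For $v\in V$ let $P_v$ be the product of those $p_i$ for which $v\in E_i$. Then $P_v>1$, and $P_v$ is the denominator of $\theta_v$ in lowest terms. Hence
\[
\lceil\theta_v\rceil-\theta_v=\frac{b_v}{P_v}\quad\text{with}\quad 0<b_v<P_v,\quad\gcd(b_v,P_v)=1.
\]
By Dirichlet's theorem there are distinct primes $q_v>\max_ip_i$ $(v\in V)$ with $b_vq_v\equiv1\pmod{P_v}$. Write $b_vq_v=1+t_vP_v$. Then $t_v\in[1,q_v-1]$, and division by $P_vq_v$ gives
\begin{equation}\label{pf}
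\frac1{P_vq_v}=\lceil\theta_v\rceil-\sum_{i=1}^h\frac{u_{iv}}{p_i}-\frac{t_v}{q_v}.
\end{equation}
Let $A$ consist of the classes
\begin{align*}
&j(p_i)&&(i\in[1,h],\ j\in[1,p_i-1]),\\
&j(q_v)&&(v\in V,\ j\in[1,q_v-1]),\\
&0(P_vq_v)&&(v\in V).
\end{align*}
The moduli have the required form.

We first check that $A$ is an $m$-cover. Label each class modulo $p_i$ with the set $E_i$. For each $v$, fix one of the sets $E_i$ containing $v$, and use it to label $0(P_vq_v)$ and all the classes modulo $q_v$. Let $x\in\Z$ and $v\in V$. Either $x\in0(P_vq_v)$, or $q_v\nmid x$, or $p_i\nmid x$ for some $i$ with $v\in E_i$. In each case $x$ lies in a class of $A$ whose label contains $v$. So the labels of the classes containing $x$ have union $V$, and therefore $w_A(x)\ge m$.

Now consider a subsystem of $A$. Suppose that it has $\alpha_i\in[0,p_i-1]$ classes modulo $p_i$ and $\beta_v\in[0,q_v-1]$ classes modulo $q_v$. Let $Y$ be the set of $v$ for which it contains $0(P_vq_v)$. All such choices of $\alpha_i$, $\beta_v$ and $Y$ occur. By \eqref{pf}, the sum of the reciprocals of its moduli is
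\[
\sum_{v\in Y}\lceil\theta_v\rceil+\sum_{i=1}^h\frac{\alpha_i-U_i(Y)}{p_i}+\sum_{v\in V}\frac{\beta_v-t_v\iv{v\in Y}}{q_v}.
\]
The primes $p_i$ and $q_v$ are all distinct. So this sum is an integer if and only if
\[
\alpha_i=U_i(Y)-p_i\Big\lfloor\frac{U_i(Y)}{p_i}\Big\rfloor\ \ (i\in[1,h])
\quad\text{and}\quad
\beta_v=t_v\iv{v\in Y}\ \ (v\in V),
\]
and in that case it equals $\sigma(Y)$. These conditions give the empty subsystem when $Y=\emptyset$, and a nonempty one otherwise. The formula for $T(A)$ follows.
\end{proof}

\begin{lemma}\label{L2}
Let $d,l,m,n$ be positive integers with $l>(m-1)d$. Let $f\in\Z[x_1,\dots,x_l]$ have degree at most $d$, and suppose that $f(0,\dots,0)=0$. Then there is an $m$-cover $A$, whose moduli are squarefree and coprime to $n$, such that
\[
\{t\bmod n:\ t\in T(A)\}=\{f(\varepsilon)\bmod n:\ \varepsilon\in\{0,1\}^l,\ \varepsilon\neq(0,\dots,0)\}.
\]
\end{lemma}

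\begin{proof}
Let $V=[1,l]$. Only the values of $f$ on $\{0,1\}^l$ matter, so we may assume that
\[
f=\sum_{\substack{E\subseteq V\\1\le|E|\le d}}c_E\prod_{v\in E}x_v\qquad(c_E\in\Z).
\]
We build the data of Lemma \ref{L1} in two stages. Each time a set is added to the list $E_1,E_2,\dots$, it receives a new prime greater than $\max\{l,n\}$.

In the first stage, take each $E\subseteq V$ with $2\le|E|\le d$ and add $e_E$ copies of it, where $e_E\in[0,n-1]$ and $e_E\equiv-c_E\pmod n$. For such a copy $E_i$, choose positive integers $u_{iv}$ $(v\in E_i)$ with sum $p_i$. This is possible as $|E_i|<p_i$, and each $u_{iv}$ is less than $p_i$ as $|E_i|\ge2$. For all $Y\subseteq V$ we then have
\[
\lfloor U_i(Y)/p_i\rfloor=\iv{E_i\subseteq Y}.
\]

In the second stage, take each $v\in V$ in turn and add copies $E_i$ of $\{v\}$, with $u_{iv}=p_i-1$. For these indices $\lfloor U_i(Y)/p_i\rfloor=0$ for all $Y$. Each new copy increases $\theta_v$ by at least $1/2$ and by less than $1$, and it leaves $\theta_{v'}$ unchanged for $v'\ne v$. So $\lceil\theta_v\rceil$ tends to infinity in steps of $0$ or $1$. We may therefore stop, after at least one copy, when
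\[
\lceil\theta_v\rceil\equiv c_{\{v\}}\pmod n.
\]

The sets in the final list have union $V$, and each has at most $d$ elements. Since $l>(m-1)d$, fewer than $m$ of them cannot have union $V$. By \eqref{sig},
\begin{align*}
\sigma(Y)&=\sum_{v\in Y}\lceil\theta_v\rceil-\sum_{2\le|E|\le d}e_E\iv{E\subseteq Y}\\
&\equiv f(\iv{1\in Y},\dots,\iv{l\in Y})\pmod n.
\end{align*}
Lemma \ref{L1} now gives the required cover.
\end{proof}

The next lemma is the construction of Barrington, Beigel and Rudich \cite{BBR}, in the form that we need.

\begin{lemma}\label{L3}
Let $m\ge1$ and $y\ge2$ be integers, and put $d=my^2$ and $l=md$. There is a polynomial $f\in\Z[x_1,\dots,x_l]$ of degree at most $d$, with $f(0,\dots,0)=0$, which has the following property. For each nonzero $\varepsilon\in\{0,1\}^l$ we have $f(\varepsilon)\equiv1\pmod p$ for all primes $p\le y$, with at most one exception.
\end{lemma}

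\begin{proof}
For a prime $p\le y$, let $Q_p$ be the least power of $p$ greater than $my$. Then $Q_p\le pmy\le d$. Put
\[
f_p=\sum_{\substack{E\subseteq[1,l]\\1\le|E|<Q_p}}(-1)^{|E|-1}\prod_{v\in E}x_v .
\]
If $\varepsilon\in\{0,1\}^l$ has exactly $j$ coordinates equal to $1$, then
\[
1-f_p(\varepsilon)=\sum_{t=0}^{Q_p-1}(-1)^t\binom jt .
\]
The right side is the sum of the coefficients of $(1-z)^j$ in degrees below $Q_p$. Since $(1-z)^{Q_p}\equiv1-z^{Q_p}\pmod p$, its residue modulo $p$ depends only on $j$ modulo $Q_p$. It equals $1$ for $j=0$, and $(1-1)^j=0$ for $j\in[1,Q_p-1]$. Therefore
\[
f_p(\varepsilon)\equiv\iv{Q_p\nmid j}\pmod p.
\]
Apply the Chinese remainder theorem to each coefficient. This gives a polynomial $f$ of degree at most $d$, with no constant term, such that $f\equiv f_p\pmod p$ for all primes $p\le y$. If $p\ne p'$, then $Q_pQ_{p'}>(my)^2=l$. So an integer $j\in[1,l]$ is divisible by at most one $Q_p$.
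\end{proof}

Our last lemma is due to Sun (see \cite{S95} and \cite[Theorem 4.1]{S09}). It is used only for the sufficiency in Theorem \ref{T2}.

\begin{lemma}\label{L4}
Let \eqref{A} be an $m$-cover. For $I\subseteq[1,k]$ put $\tau_I=\sum_{s\in I}1/n_s$ and $\zeta_I=(-1)^{|I|}e^{2\pi i\sum_{s\in I}a_s/n_s}$. Then every polynomial $P\in\mathbb C[x]$ of degree less than $m$ satisfies
\[
\sum_{\substack{I\subseteq[1,k]\\\tau_I\in\Z}}\zeta_IP(\tau_I)=0.
\]
\end{lemma}

\begin{proof}
The entire function
\[
\prod_{s=1}^k\big(1-e^{2\pi i(a_s-x)/n_s}\big)=\sum_{I\subseteq[1,k]}\zeta_Ie^{-2\pi i\tau_Ix}
\]
vanishes to order at least $m$ at every integer. Applying the operator $P\big(\frac{-1}{2\pi i}\frac d{dx}\big)$, we get $\sum_I\zeta_IP(\tau_I)e^{-2\pi i\tau_Ix}=0$ for all $x\in\Z$. Now average over $x\in[0,N-1]$, where $N$ is the least common multiple of the moduli.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

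\begin{proof}[Proof of Theorem \ref{T1}]
Take $d$, $l$ and $f$ from Lemma \ref{L3}, and let $n$ be the product of the primes $p\le y$. Since $l=md>(m-1)d$, Lemma \ref{L2} gives an $m$-cover $A$ whose moduli are squarefree and coprime to $n$. Each $t\in T(A)$ is congruent modulo $n$ to $f(\varepsilon)$ for some nonzero $\varepsilon\in\{0,1\}^l$. By Lemma \ref{L3}, $t\equiv1\pmod p$ for all primes $p\le y$, with at most one exception.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that the progression meets $T(A)$ for every $m$-cover $A$. The trivial $m$-cover shows that $a\le m$. Lemma \ref{L2} with $f=0$, $d=1$ and $l=m$ gives an $m$-cover with $T(A)\subseteq n\Z$, so $n\mid a$. Thus $T(A)$ contains a multiple of $n$ for every $m$-cover $A$. If $n$ had two distinct prime factors, this would contradict Theorem \ref{T1} with $y=n$. Hence $n$ is a prime power.

Conversely, let $n=p^e$ with $p$ prime and $e\ge0$, and suppose that $n\mid a$ and $a\le m$. Let $A$ be an $m$-cover. Apply Lemma \ref{L4} to $P(x)=\binom{x-1}{a-1}$. The empty set contributes $P(0)=(-1)^{a-1}$, and each $\zeta_I$ is a root of unity. If $p$ divided $P(t)$ for all $t\in T(A)$, then $1/p$ would be an algebraic integer. So there is a $t\in T(A)$ with
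\[
p\nmid\binom{t-1}{a-1}.
\]
In particular $t\ge a$. The last $e$ digits of $a-1$ in base $p$ all equal $p-1$, and by Lucas' theorem the same is true of $t-1$. Hence $n\mid t$, and $t$ lies in the progression.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $h=a+m-1$, and let $V$ be the set of all $a$-element subsets of $[1,h]$. For $i\in[1,h]$ let $E_i=\{v\in V:\ i\in v\}$. These sets are nonempty and have union $V$. Any set of at most $m-1$ indices is disjoint from some $v\in V$, so $V$ is not the union of fewer than $m$ of the $E_i$.

Choose distinct primes $p_i>\max\{a,|V|\}$, and put $u_{iv}=p_i-1$ for $v\in E_i$. Then
\[
\theta_v=a-\sum_{i\in v}\frac1{p_i},\qquad\text{so}\qquad\lceil\theta_v\rceil=a.
\]
For $Y\subseteq V$ let $j_i=|Y\cap E_i|$. As $j_i<p_i$, we have
\[
\Big\lfloor\frac{U_i(Y)}{p_i}\Big\rfloor=\Big\lfloor j_i-\frac{j_i}{p_i}\Big\rfloor=j_i-\iv{j_i>0}.
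\]
Also $\sum_ij_i=a|Y|$. Thus \eqref{sig} becomes
\[
\sigma(Y)=\sum_{i=1}^h\iv{j_i>0}=\Big|\bigcup_{v\in Y}v\Big|.
\]
As $Y$ runs over the nonempty subsets of $V$, this takes exactly the values in $[a,h]$. Lemma \ref{L1} gives an $m$-cover with $T(A)=[a,a+m-1]$.

If two disjoint nonempty subsets of $[1,k]$ have integral reciprocal sums, then their union gives an element of $T(A)$ which is at least $2a$. This is impossible when $a\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose distinct primes $p_1,\dots,p_{n-1}$ greater than $n$. By Dirichlet's theorem there are distinct primes $q_1,\dots,q_{n-1}$, greater than all the $p_r$, such that $q_r+1=np_rt_r$ with $t_r\in\Z$. Then
\begin{equation}\label{neg}
\frac1{np_rq_r}=\frac{t_r}{q_r}-\frac1{np_r}.
\end{equation}
For $r\in[1,n-1]$ let $B_r$ consist of the classes
\[
(r+jn)(np_r)\ \ (j\in[1,p_r-1]),\qquad j(q_r)\ \ (j\in[1,q_r-1]),
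\]
together with $r(np_r)\cap0(q_r)$, which is a single class modulo $np_rq_r$. The system $B_r$ covers $r(n)$ and does not cover $0$.

Let $A'$ consist of $B_1,\dots,B_{n-1}$, the class $0(n)$, and $m-1$ copies of $0(1)$. Then $A'$ is an $m$-cover with $w_{A'}(0)=m$. Choose a minimal $m$-cover $A$ contained in $A'$. It must contain $0(n)$, which we take as its last class.

Let $I\subseteq[1,k-1]$, and suppose that $\tau=\sum_{s\in I}1/n_s$ satisfies $n\tau\in\Z$. We must show that $\tau\in\Z$. Up to an integer, $\tau$ is the sum of the contributions $\tau_r$ of the systems $B_r$. By \eqref{neg},
\[
\tau_r=\frac{\alpha_r}{np_r}+\frac{\varepsilon_r}{np_rq_r}+\frac{\beta_r}{q_r}
=\frac{\alpha_r-\varepsilon_r}{np_r}+\frac{\beta_r+\varepsilon_rt_r}{q_r},
\]
where $\alpha_r\in[0,p_r-1]$, $\varepsilon_r\in\{0,1\}$ and $\beta_r\in[0,q_r-1]$. The primes $p_r$ and $q_r$ are all distinct and do not divide $n$. So $n\tau\in\Z$ forces
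\[
p_r\mid\alpha_r-\varepsilon_r\qquad\text{and}\qquad q_r\mid\beta_r+\varepsilon_rt_r
\]
for every $r$. Since $-1\le\alpha_r-\varepsilon_r\le p_r-1$, the first condition gives $\alpha_r=\varepsilon_r$. Hence each $\tau_r$ is an integer, and so is $\tau$.
\end{proof}

\end{document}
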